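# The boundary correction in the diffusion limit of nonlocal eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Coville and Vo showed that the principal eigenvalue of a rescaled nonlocal dispersal operator tends to a Dirichlet eigenvalue. On every bounded Lipschitz domain we determine the exact order of the error, for every even kernel of finite variance. The error is of the order of the dispersal range if and only if the third moment is finite. In that case we compute the first-order term of every eigenvalue from an explicit boundary integral. We also identify the limit on arbitrary open sets, and we extend their equivalence theorem for symmetric kernels to arbitrary integrable tails. For nonsymmetric kernels we show that their inequality $\lambda_p'\le\lambda_p$ can fail even with exponential tails.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^N$ be open and nonempty, and let $a\in L^\infty(\Omega)$ be real. Functions on $\Omega$ are extended by zero, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. Throughout,
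$$J\ge0,\qquad J(z)=J(-z),\qquad \int J=1,\qquad \int|z|^2J<\infty .$$
Put
$$A=\tfrac12\int z\otimes z\,J(z)\,dz,\qquad q(\xi)=A\xi\cdot\xi,\qquad m(\xi)=\int(1-\cos \xi\cdot z)J(z)\,dz .$$
The function $m$ is continuous, is positive away from $0$, and tends to $1$ at infinity. Together with Taylor's formula this gives
$$c\min(1,|\xi|^2)\le m(\xi)\le q(\xi),\qquad m(\xi)/q(\xi)\to1\quad(\xi\to0).\tag{1}$$

With $J_\sigma=\sigma^{-N}J(\cdot/\sigma)$, define
$$L_\sigma u=\sigma^{-2}(u-J_\sigma*u),\qquad L_0u=-\operatorname{div}(A\nabla u).$$
Their quadratic forms $E_\sigma$ and $E_0$ satisfy $E_\sigma\le E_0$ by (1). Let $H_\sigma=1_\Omega L_\sigma-a$ on $L^2(\Omega)$, and let $H_0=L_0-a$ with Dirichlet conditions. Their min–max values are denoted by $\lambda_k(\sigma)$ and $\lambda_k$.

For a kernel $K\ge0$ and continuous $a$, write $\mathcal Ku=\int_\Omega K(\cdot,y)u(y)\,dy$. The paper [BCV] studies four numbers:

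- $\lambda_p$ is the supremum of the $\lambda$ such that $(\mathcal K+a+\lambda)\varphi\le0$ for some positive $\varphi\in C(\overline\Omega)$.
- $\lambda_p'$ is the infimum of the $\lambda$ such that $(\mathcal K+a+\lambda)\psi\ge0$ for some bounded continuous $\psi\ge0$, $\psi\not\equiv0$.
- $\lambda_p''$ is defined like $\lambda_p'$, with $\psi\in C_c(\Omega)$.
- For symmetric $K$, $\lambda_v$ is the bottom of the $L^2$ spectrum of $-\mathcal K-a$.

By Theorem 3 below, all four numbers for the operator $-H_\sigma$ equal $\lambda_1(\sigma)$ when $a\in C(\overline\Omega)$.

### 1.2 Previous results

**The diffusion limit.** Theorems 1.4 and 1.5 of [BCV] state that $\lambda_1(\sigma)\to\lambda_1$ and that the eigenfunctions converge. There $J$ has compact support, $a$ is Hölder continuous, and no rate is given. For $a=0$, leading-order asymptotics in $N$ dimensions go back to Widom [W3]. Other convergence results are in [SX], in [Fo] for Lipschitz domains, and in [Vo] for one-dimensional operators with drift.

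The closest quantitative results I know are the following.

- In dimension one and without a potential, corrections given by a logarithmic integral of the symbol go back to Widom's work on Toeplitz matrices and translation kernels [W1, W2]. The same constant is the limiting mean overshoot in Siegmund's corrected diffusion approximation [Si].
- Gobet and Menozzi [GM] obtain an overshoot correction for Gaussian Euler schemes stopped on leaving a smooth domain.
- Piatnitski, Sloushch, Suslina and Zhizhina [PSSZ] prove an $O(\sigma)$ resolvent estimate under a third moment condition. They work in the whole space, with periodic coefficients.
- Han, Scott and Tian [HST] prove rates for nonlocal Poisson problems on $C^{1,1}$ domains.
- V. and A. Rybalko [RR] obtain several terms of the eigenvalues in a different scaling, without the factor $\sigma^{-2}$, where eigenfunctions concentrate at one point. Their boundary result uses a half-line problem. It assumes a $C^3$ domain and a radial, compactly supported $C^2$ kernel.

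**Equivalence of the definitions.** Theorems 1.1 and 1.2 of [BCV] give $\lambda_p'\le\lambda_p''\le\lambda_p$, and equality of all four numbers for symmetric kernels. The kernel must be bounded, of bounded range, and bounded below near the diagonal. The inequality $\lambda_p'\le\lambda_p$ for unbounded range is left open in [BCV, §1.3]. For one-dimensional operators with drift, Tong and Zhou [TZ] extend the Harnack approach to superexponential tails and give two-sided bounds for heavier tails.

### 1.3 New results

For $\sigma>0$ and a unit vector $e$, define
$$\varepsilon(\sigma)=\int |z|^2\min(1,\sigma|z|)J(z)\,dz,\qquad
\ell(e)=-\frac1\pi\int_0^\infty\log\frac{m(se)}{s^2q(e)}\,\frac{ds}{s^2}>0 .$$
As $\sigma\downarrow0$, we have $\varepsilon(\sigma)\to0$ and $\varepsilon(\sigma)/\sigma\uparrow M_3:=\int|z|^3J\in(0,\infty]$.

**Theorem 1.** *Let $\Omega$ be a bounded Lipschitz domain with inner unit normal $n$. Let $a\in L^\infty(\Omega)$ and $M=1+\|a\|_\infty$.*

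**(a)** *For small $\sigma$,*
$$c\,\varepsilon(\sigma)\le\lambda_1-\lambda_1(\sigma)\le C\varepsilon(\sigma),\qquad c>0.$$
*In particular, the error is $O(\sigma)$ if and only if $M_3<\infty$. Moreover, $\lambda_1(\sigma)$ is a simple eigenvalue and*
$$\|(H_\sigma+M)^{-1}-(H_0+M)^{-1}\|+\|\varphi_{1,\sigma}-\varphi_1\|\le C\varepsilon(\sigma),$$
*where $\varphi_{1,\sigma}$ and $\varphi_1$ are the nonnegative $L^2$-normalized principal eigenfunctions.*

**(b)** *If $M_3<\infty$, then*
$$\boxed{\ \lambda_1(\sigma)=\lambda_1-\sigma\int_{\partial\Omega}q(n)\,\ell(n)\,(\partial_n\varphi_1)^2\,dS+o(\sigma).\ }$$
*More generally, let $\lambda=\lambda_k=\dots=\lambda_{k+r-1}$ have multiplicity $r$. Let $\beta_k\ge\dots\ge\beta_{k+r-1}$ be the eigenvalues of the form*
$$\mathcal B(\varphi,\psi)=\int_{\partial\Omega}q(n)\ell(n)\,\partial_n\varphi\,\partial_n\psi\,dS$$
*on $\ker(H_0-\lambda)$, relative to the $L^2$ product. Then $\lambda_i(\sigma)=\lambda-\sigma\beta_i+o(\sigma)$ for $k\le i<k+r$.*

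The correction has the form of Hadamard's formula for moving the boundary outward by $\sigma\ell(n)$. For tails $J\asymp|z|^{-N-\alpha}$, the error in (a) has order $\sigma^{\alpha-2}$ if $2<\alpha<3$, and order $\sigma\log(1/\sigma)$ if $\alpha=3$. To my knowledge, (b) is new for $N\ge2$ even for smooth domains and general compactly supported kernels.

As a check, take $J=\frac12e^{-|z|}$, $\Omega=(-1,1)$ and $a=0$, so that $q=\ell=1$. Solving explicitly gives $\lambda_1(\sigma)=k^2/(1+\sigma^2k^2)$, where $\sigma k\tan k=1$ and $0<k<\pi/2$. Hence $\lambda_1(\sigma)=\pi^2/4-\sigma\pi^2/2+O(\sigma^2)$, in agreement with (b).

**Theorem 2.** *For every nonempty open set $\Omega$ and every $a\in L^\infty(\Omega)$,*
$$\lim_{\sigma\to0}\lambda_1(\sigma)=\lambda_*:=\lim_{\nu\to\infty}\ \inf_{u\in H^1(\mathbb R^N),\,\|u\|=1}\Big(E_0(u)-\int_\Omega au^2+\nu\int_{\Omega^c}u^2\Big).$$
*If $\Omega$ is bounded, $\lambda_*$ is the minimum of $E_0(u)-\int au^2$ over normalized $u\in H^1(\mathbb R^N)$ vanishing a.e. outside $\Omega$.*

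This also corrects [BCV, Theorem 1.4], which is stated for all domains. For a disc slit along a radius, with $a=0$, the limit is the eigenvalue of the full disc, which is strictly smaller than $\lambda_1$. In addition, the limit operator is a multiple of $\Delta$ only when $A$ is scalar.

**Theorem 3.** *Let $\Omega$ be open and nonempty, and let $a\in C(\overline\Omega)$ be bounded. Suppose that $0\le K(x,y)\le F(x-y)$ with $F\in L^1(\mathbb R^N)$, and that $x\mapsto K(x,\cdot)$ is continuous from $\overline\Omega$ to $L^1(\Omega)$.*

**(a)** *If $K$ is symmetric, then $\lambda_p=\lambda_p'=\lambda_p''=\lambda_v$.*

**(b)** *Without symmetry one can have $\lambda_p<\lambda_p'$. This happens with $\Omega=(0,\infty)$, $a=0$, and a Lipschitz kernel $K\le Ce^{-\alpha|x-y|}$, $\alpha>0$, that is bounded below by a positive constant near the diagonal.*

**Method.** We expand the inverse operator by blowing up at almost every boundary point. Because the problem is linear, weak limits suffice, and no smooth boundary corrector is needed. The weak limits are a boundary version of two-scale convergence [Al]. The use of nontangential estimates to obtain rates in Lipschitz domains is borrowed from homogenization [KLS].

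## 2. The half-line problem

The construction and the constant in the next lemma are classical [Fe, Si]. We need uniqueness in a particular weighted class, so we give a proof.

**Lemma 4.** *Let $j$ be an even probability density on $\mathbb R$ with finite third absolute moment. Put*
$$q=\tfrac12\int s^2j,\qquad \rho(t)=\int(s-t)_+\,j(s)\,ds,\qquad \ell=-\frac1\pi\int_0^\infty\log\frac{1-\hat j(s)}{qs^2}\,\frac{ds}{s^2}.$$
*There is a function $Y$ such that, for each $p\in\mathbb R$, the only solution of*
$$Z=0\ \text{ on }(-\infty,0),\qquad Z=j*Z\ \text{ a.e. on }(0,\infty),\qquad \frac{Z-pt}{1+t}\in L^2(0,\infty)$$
*is $Z=pY$. Moreover, $\int_0^\infty\rho Y=q\ell<\infty$.*

*Proof. Uniqueness.* Let $W$ be the difference of two solutions, and let $\eta(t)=R/(R+t_+)$ with $R\ge1$. Multiply the equation by $\eta^2W$, integrate and symmetrize. The integrals converge absolutely, because $\eta W\in L^2$ and $\eta(t)/\eta(s)\le1+|t-s|$. We obtain
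$$\iint j(t-s)\big(\eta W(t)-\eta W(s)\big)^2=\iint j(t-s)\big(\eta(t)-\eta(s)\big)^2W(t)W(s).$$
For $s,t\ge0$ we have $(\eta(t)-\eta(s))^2\le|t-s|^2/((R+t)(R+s))$. By Young's inequality the right side is at most $2q\int_0^\infty W^2/(R+t)^2$, which tends to $0$ as $R\to\infty$.

Fatou's lemma gives $\iint j(t-s)(W(t)-W(s))^2=0$. So $W$ has a nonzero period. Since it vanishes on a half-line, $W=0$.

*Existence.* Let $\mu$ be the law of the first positive value of the random walk with step density $j$, and let a check denote reflection. The Wiener–Hopf factorization and Spitzer's formula [Fe, XVIII.3 and XVIII.5] state that $\mu$ is a probability measure and that
$$\delta_0-j=(\delta_0-\mu)*(\delta_0-\check\mu),\qquad \int t\,d\mu=\sqrt q .$$
Consider the probability densities
$$\kappa(t)=\rho(|t|)/q,\qquad \kappa_+(t)=q^{-1/2}\mu((t,\infty))1_{t>0}.$$
They satisfy $q\kappa''=j-\delta_0$ and $\sqrt q\,\kappa_+'=\delta_0-\mu$. Hence
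$$\hat\kappa(s)=\frac{1-\hat j(s)}{qs^2}=|\hat\kappa_+(s)|^2,\qquad \kappa=\kappa_+*\check\kappa_+ .$$
Since $\int|t|\kappa<\infty$, Fubini's theorem shows that $\beta:=\int t\kappa_+$ is finite. Thus $\mu$ has a finite second moment.

Set $Y(t)=\sqrt q\sum_{i\ge0}\mu^{*i}((-\infty,t])$. By the renewal theorem with finite variance [Fe, XI.3], $Y-t$ is bounded on $(0,\infty)$. Also $(\delta_0-\mu)*Y=\sqrt q\,1_{[0,\infty)}$. It follows that $Y=j*Y$ on $(0,\infty)$ and that $\kappa_+*Y=t_+$. Therefore
$$q^{-1}\int_0^\infty\rho Y=(\kappa*Y)(0)=(\check\kappa_+*t_+)(0)=\beta .$$

*Proof that $\beta=\ell$.* For $\operatorname{Im}\zeta>0$ let
$$\Phi(\zeta)=\int e^{i\zeta t}\kappa_+(t)\,dt=\frac{1-\int e^{i\zeta t}d\mu(t)}{-i\sqrt q\,\zeta}.$$
The numerator and denominator both have positive real part, so $\log\Phi$ has bounded imaginary part. Transplanted to the disc, it therefore lies in the Hardy space $H^2$. So $\log|\Phi|$ is the Poisson integral of its boundary values $\frac12\log\hat\kappa$:
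$$-\frac{\log\Phi(iy)}y=-\frac1{2\pi}\int_{\mathbb R}\frac{\log\hat\kappa(s)}{s^2+y^2}\,ds .$$
As $y\downarrow0$, the left side tends to $\beta$. The right side tends to $\ell$ by monotone convergence. ∎

For a unit vector $e$, let $j_e$ be the density of $z\cdot e$ under $J$. When $M_3<\infty$, the lemma applies to $j_e$ with constants $q(e)$ and $\ell(e)$. We write $\rho_e$ and $Y_e$ for the corresponding functions. Note that
$$\int_0^\infty t\rho_e(t)\,dt=\frac1{12}\int|z\cdot e|^3J(z)\,dz,\qquad \rho_e(t)\le C(1+t)^{-2}\quad(t\ge0).\tag{2}$$

## 3. Local solutions near a Lipschitz boundary

In Sections 3–5, $\Omega$ is a bounded Lipschitz domain and $\sigma$ is small. Put
$$d(x)=\operatorname{dist}(x,\Omega^c),\qquad \Sigma_r=\{x\in\mathbb R^N:\operatorname{dist}(x,\partial\Omega)<r\},\qquad D_hg=g(\cdot+h)-g.$$

Cover $\partial\Omega$ by finitely many *charts*. After a rotation, a chart is a cylinder $Q=U\times I$ near whose closure $\Omega=\{x_N>\gamma(x')\}$, with $\gamma$ Lipschitz on $\mathbb R^{N-1}$ and $\gamma(\overline U)\subset I$. In a chart we write
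$$X=(x',\gamma(x')),\qquad \omega=\sqrt{1+|\nabla\gamma|^2},\qquad n=(-\nabla\gamma,1)/\omega,\qquad dS=\omega\,dx'.$$
For $N=1$ the variable $x'$ is absent and $dS$ is counting measure.

We use two classical theorems. Let $u\in H^1(\Omega)$ be harmonic, with trace $g\in H^1(\partial\Omega)$.

- The nontangential maximal function of $\nabla u$ satisfies $\|(\nabla u)^*\|_{L^2(\partial\Omega)}\le C\|g\|_{H^1(\partial\Omega)}$. Also $\nabla u$ has nontangential limits a.e., whose tangential part is the tangential gradient of $g$ ([JK1, Ve]; see also [JK2, §5]).
- The area integral estimate $\int_\Omega d\,|\nabla^2u|^2\le C\|(\nabla u)^*\|^2_{L^2(\partial\Omega)}$ holds [D2].

Let $T_0$ be the inverse of the Dirichlet realization of $L_0$. Fix $f\in L^2(\Omega)$ and put $\psi=T_0f$.

**Lemma 5.** *There is $p=\partial_n\psi\in L^2(\partial\Omega)$ such that, in each chart, $\nabla\psi(X+se_N)\to pn$ in $L^2(U)$ as $s\downarrow0$. For all $r>0$,*
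$$r^{-3}\int_{\Sigma_r}\psi^2+r^{-1}\int_{\Sigma_r}|\nabla\psi|^2+\int_\Omega d\,|\nabla^2\psi|^2\le C\|f\|^2.\tag{3}$$

*Proof.* Let $v$ be the convolution of $f$ with a fundamental solution of $L_0$. Its $H^2$ norm on a large ball is at most $C\|f\|$. So its trace lies in $H^1(\partial\Omega)$, and $s\mapsto\nabla v(X+se_N)$ is continuous into $L^2(U)$, both with bounds $C\|f\|$.

The function $v-\psi$ has the same trace as $v$, and it is harmonic after a linear change of variables. The two theorems above give the convergence, the Hessian bound, and the estimate $\|\nabla\psi(X+se_N)\|_{L^2(U)}\le C\|f\|$ for small $s>0$. The limit is normal because the tangential parts cancel.

Integration in $s$ gives the first two bounds in (3) for small $r$. For other $r$ they follow from $\|\psi\|_{H^1}\le C\|f\|$. ∎

### Boundary profiles

In a chart, put $B_\sigma g(x',\tau)=g(x',\gamma(x')+\sigma\tau)$ and $t=\tau/\omega$. Then
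$$dx=\sigma\,dx'\,d\tau=\sigma\,dS\,dt.$$
We say that a family $g_\sigma$ has *profile* $G(X,t)$ if $B_\sigma g_\sigma\to G(X,\tau/\omega)$ in $L^2_{\rm loc}(U\times\mathbb R)$. If the convergence is weak, we call $G$ a *weak profile*.

Let $\chi$ equal $1$ on $(-\infty,1]$, equal $0$ on $[2,\infty)$, and be affine in between. Put $\chi_R=\chi(d/(R\sigma))$. Wherever $\gamma$ is differentiable, $B_\sigma(d/\sigma)\to t_+$. So multiplication by $\chi_R$ multiplies a profile by $\chi(t/R)$.

**Lemma 6.** *Let $g_\sigma$ have profile (respectively, weak profile) $G$.*

1. *For fixed $z$, the family $g_\sigma(\cdot+\sigma z)$ has profile (respectively, weak profile) $G(X,t+z\cdot n)$.*
2. *If $\int_{\Sigma_{R\sigma}}g_\sigma^2\le C\sigma R^3$ for all $R\ge1$, then $J_\sigma*g_\sigma$ has profile (respectively, weak profile) $j_n*G(X,\cdot)$.*
3. *Let $\tilde g_\sigma$ have profile $\tilde G$ and vanish outside $\Sigma_{R\sigma}$ for a fixed $R$. Then for $\theta\in C_c(Q)$,*
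$$\sigma^{-1}\int\theta g_\sigma\tilde g_\sigma\,dx\to\int_{\partial\Omega}\theta\int_{\mathbb R}G\tilde G\,dt\,dS .$$

*Proof.* We have $B_\sigma[g(\cdot+\sigma z)]=(B_\sigma g)\circ\Theta_\sigma$, where
$$\Theta_\sigma(x',\tau)=\Big(x'+\sigma z',\ \tau+z_N-\frac{\gamma(x'+\sigma z')-\gamma(x')}\sigma\Big).$$
These bijections preserve Lebesgue measure and move points by at most $C|z|$. By Rademacher's theorem they converge a.e. to the measure-preserving map $\Theta(x',\tau)=(x',\tau+\omega\,z\cdot n)$.

Hence $\zeta\circ\Theta_\sigma\to\zeta\circ\Theta$ in $L^2$ for $\zeta\in C_c$, and by density for all $\zeta\in L^2$. The same holds for the inverse maps, which correspond to $-z$. This proves both versions of 1.

Under the hypothesis of 2, the $L^2$ norm of $B_\sigma[g_\sigma(\cdot+\sigma z)]$ on a compact set is at most $C(1+|z|)^{3/2}$. This is integrable against $J$, so 2 follows from 1 by dominated convergence.

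Assertion 3 follows from the change of variables, since it pairs a weakly and a strongly convergent family on a fixed compact set. ∎

By Lemma 5, $\nabla\psi$ has profile $pn1_{t>0}$. Integrating in $\tau$ shows that $\psi/\sigma$ has profile $pt_+$.

**Lemma 7.** *For all $h$, and for each fixed $z$,*
$$\|D_h\nabla\psi\|^2\le C\min(1,|h|)\|f\|^2,\tag{4}$$
$$\int_{\mathbb R^N\setminus\Sigma_{2|h|}}|D_h\nabla\psi|^2=o(|h|)\qquad(h\to0),\tag{5}$$
$$\sigma^{-1}\|D_{\sigma z}(z\cdot\nabla\psi)\|^2\to\int_{\partial\Omega}|z\cdot n|^3p^2\,dS\qquad(\sigma\to0).\tag{6}$$

*Proof.* The integral in (5) is at most
$$|h|^2\int_{\{d\ge|h|\}}|\nabla^2\psi|^2\le|h|\int_\Omega\min(d,|h|)\,|\nabla^2\psi|^2 .$$
By (3) and dominated convergence, this is both $o(|h|)$ and at most $C|h|\|f\|^2$. The integral over $\Sigma_{2|h|}$ is at most $4\int_{\Sigma_{3|h|}}|\nabla\psi|^2$. Together with (3) and $\|\nabla\psi\|\le C\|f\|$, this proves (4) and (5).

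For (6), estimate (5) allows us to insert the cutoff $\chi_R$ with $R=2|z|$. The profile of $D_{\sigma z}(z\cdot\nabla\psi)$ is $p\,(z\cdot n)(1_{t+z\cdot n>0}-1_{t>0})$. Now apply Lemma 6(3) with a partition of unity. ∎

## 4. Expansion of the inverse

**Lemma 8.** *Every $w\in L^2(\Omega)$ can be written as $w=v+b$, with $v\in H^1_0(\Omega)$ and*
$$\|\nabla v\|+\|v/d\|+\sigma^{-1}\|b\|\le CE_\sigma(w)^{1/2}.$$
*In particular,*
$$\|w/(d+\sigma)\|^2\le CE_\sigma(w).\tag{7}$$

*Proof.* Let $\eta$ be a smooth mollifier supported in the unit ball, and let $v_0=\eta_\sigma*w$. By (1), $|\xi|^2|\hat\eta|^2+|1-\hat\eta|^2\le Cm$. Hence
$$\|\nabla v_0\|+\sigma^{-1}\|w-v_0\|\le CE_\sigma(w)^{1/2}.$$
The function $v_0$ vanishes outside $\Omega\cup\Sigma_\sigma$. In a chart it therefore vanishes for $x_N<\gamma(x')-C\sigma$. Integration along vertical segments of length $O(\sigma)$ gives $\|v_0\|_{L^2(\Sigma_\sigma)}\le C\sigma\|\nabla v_0\|$.

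Take $v=\min(1,d/\sigma)v_0$ and $b=w-v$. The bounds on $\nabla v$ and $b$ follow. The bound on $v/d$ is Hardy's inequality $\|v/d\|\le C\|\nabla v\|$, valid in $H_0^1$ of a bounded Lipschitz domain. ∎

By (7), the operator $1_\Omega L_\sigma$ has a bounded inverse $T_\sigma$ on $L^2(\Omega)$.

**Proposition 9.** *As self-adjoint operators, $0\le T_\sigma-T_0\le C\varepsilon(\sigma)$. If $M_3<\infty$, then for all $f,g\in L^2(\Omega)$,*
$$\sigma^{-1}\langle f,(T_\sigma-T_0)g\rangle\to\mathcal B(T_0f,T_0g).$$

*Proof.* By polarization we may take $g=f$. Put
$$\psi=T_0f,\qquad r_\sigma=1_\Omega(f-L_\sigma\psi),\qquad w_\sigma=T_\sigma f-\psi=T_\sigma r_\sigma,$$
and let $\mathcal D_\sigma(\psi)=E_0(\psi)-E_\sigma(\psi)=\langle\psi,r_\sigma\rangle$. Since $\langle f,w_\sigma\rangle=\langle T_\sigma f,r_\sigma\rangle$, we have
$$\langle f,(T_\sigma-T_0)f\rangle=\mathcal D_\sigma(\psi)+\langle r_\sigma,w_\sigma\rangle,\qquad \langle r_\sigma,w_\sigma\rangle=E_\sigma(w_\sigma).\tag{8}$$

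**Step 1: the energy defect.** Put $g_s=z\cdot\nabla\psi(\cdot+s\sigma z)$. Then
$$E_0(\psi)=\tfrac12\int J\int_0^1\|g_s\|^2ds\,dz,\qquad E_\sigma(\psi)=\tfrac12\int J\,\Big\|\int_0^1g_s\,ds\Big\|^2dz.$$
The identity $\int\|g_s\|^2-\|\int g_s\|^2=\frac12\iint\|g_s-g_{s'}\|^2$ gives
$$\mathcal D_\sigma(\psi)=\frac12\int J(z)\int_0^1(1-s)\,\|D_{s\sigma z}(z\cdot\nabla\psi)\|^2\,ds\,dz.\tag{9}$$
By (4), $0\le\mathcal D_\sigma(\psi)\le C\varepsilon(\sigma)\|f\|^2$. If $M_3<\infty$, then (6), dominated convergence and (2) give
$$\sigma^{-1}\mathcal D_\sigma(\psi)\to\int_{\partial\Omega}p^2\int_0^\infty t\rho_n(t)\,dt\,dS.\tag{10}$$

**Step 2: the residual.** Since $J$ has mean zero, Taylor's formula to first order gives
$$\sigma L_\sigma\psi=-\int J(z)\int_0^1z\cdot D_{s\sigma z}\nabla\psi\,ds\,dz.$$
Taylor's formula to second order, in the sense of distributions, gives $r_\sigma=\operatorname{div}F_\sigma$ in $\Omega$, where
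$$F_\sigma=\int J(z)\int_0^1(1-s)\,z\,(z\cdot D_{s\sigma z}\nabla\psi)\,ds\,dz .$$
Thus
$$\sigma|r_\sigma|+|F_\sigma|\le \Gamma_\sigma:=\sigma|f|+\int J(z)(|z|+|z|^2)\int_0^1|D_{s\sigma z}\nabla\psi|\,ds\,dz .$$
Apply Cauchy–Schwarz for the finite measure $(|z|+|z|^2)J\,dz$, then (4) and $\sigma\le C\varepsilon(\sigma)$. This gives $\|\Gamma_\sigma\|^2\le C\varepsilon(\sigma)\|f\|^2$.

Decompose $w_\sigma=v+b$ as in Lemma 8. Then
$$E_\sigma(w_\sigma)=-\langle F_\sigma,\nabla v\rangle+\langle r_\sigma,b\rangle\le C\|\Gamma_\sigma\|E_\sigma(w_\sigma)^{1/2}.$$
Therefore
$$E_\sigma(w_\sigma)\le C\varepsilon(\sigma)\|f\|^2.\tag{11}$$
With (8) and Step 1, this proves the first assertion.

From now on $M_3<\infty$, so $\varepsilon(\sigma)\le M_3\sigma$. Constants may depend on $f$.

**Step 3: the interior does not contribute.** Repeat the last estimate with $(1-\chi_R)v$ and $(1-\chi_R)b$ in place of $v$ and $b$. Since $|\nabla\chi_R|\le2/d$, we get
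$$|\langle r_\sigma,(1-\chi_R)w_\sigma\rangle|\le C\|\Gamma_\sigma\|_{L^2(\{d\ge R\sigma\})}E_\sigma(w_\sigma)^{1/2},$$
with $C$ independent of $R$. To estimate $\Gamma_\sigma$ on this set, use (5) for $|z|\le R/2$ and (4) for $|z|>R/2$. With (11), this yields
$$\limsup_{\sigma\to0}\sigma^{-1}|\langle r_\sigma,(1-\chi_R)w_\sigma\rangle|\le C\Big(\int_{|z|>R/2}(|z|^2+|z|^3)J\Big)^{1/2}.\tag{12}$$
The right side tends to $0$ as $R\to\infty$.

**Step 4: the boundary layer.** Work in a chart, where $d\le x_N-\gamma(x')$ in $\Omega$. By (7) and (11), for a fixed small $s_0>0$,
$$\int_U\int_0^{s_0/\sigma}\frac{|B_\sigma(w_\sigma/\sigma)|^2}{(1+\tau)^2}\,d\tau\,dx'\le\frac1\sigma\Big\|\frac{w_\sigma}{d+\sigma}\Big\|^2\le C.$$
So every sequence $\sigma\to0$ has a subsequence along which $w_\sigma/\sigma$ has a weak profile $W$. This profile vanishes for $t<0$, and $W/(1+t)\in L^2(dS\,dt)$ on $t>0$.

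Both $\psi/\sigma$ and $w_\sigma/\sigma$ satisfy the growth hypothesis of Lemma 6(2). For the first this follows from (3), and for the second from (7) and (11). The family $\sigma f$ has profile $0$, because $B_\sigma(\sigma f)=O(\sqrt\sigma)$ in $L^2$.

The function $y_\sigma=(\psi+w_\sigma)/\sigma$ solves $y_\sigma-J_\sigma*y_\sigma=\sigma f$ in $\Omega$. Passing to weak profiles, we find that for a.e. $X$ the function $Z=pt_++W$ solves $Z=j_n*Z$ on $(0,\infty)$. Lemma 4 gives
$$W=p\,(Y_n-t_+).$$
In particular, $W$ does not depend on the subsequence.

Next,
$$\sigma r_\sigma=1_\Omega\big(\sigma f+J_\sigma*(\psi/\sigma)-\psi/\sigma\big)$$
has the strong profile $p\,(j_n*t_+-t_+)1_{t>0}=p\rho_n(t)1_{t>0}$. Lemma 6(3) and a partition of unity give
$$\sigma^{-1}\langle\chi_Rr_\sigma,w_\sigma\rangle\to\int_{\partial\Omega}p^2\int_0^\infty\chi(t/R)\,\rho_n\,(Y_n-t)\,dt\,dS .$$
By (2) and the weighted bound on $W$, the function $p\rho_nW$ is integrable. We may therefore let $R\to\infty$, using (12):
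$$\sigma^{-1}\langle r_\sigma,w_\sigma\rangle\to\int_{\partial\Omega}p^2\int_0^\infty\rho_n\,(Y_n-t)\,dt\,dS .$$
Add (10). By (8) and Lemma 4,
$$\sigma^{-1}\langle f,(T_\sigma-T_0)f\rangle\to\int_{\partial\Omega}p^2\int_0^\infty\rho_nY_n\,dt\,dS=\int_{\partial\Omega}q(n)\ell(n)\,p^2\,dS.\qquad∎$$

## 5. Proof of Theorem 1

**Upper bounds.** For $\sigma\ge0$ put $S_\sigma=(H_\sigma+M)^{-1}$, and let $V=M-a\ge1$. Then $\|S_\sigma\|\le1$ and $S_\sigma=(1-S_\sigma V)T_\sigma=T_\sigma(1-VS_\sigma)$. Hence
$$S_\sigma-S_0=(1-S_\sigma V)(T_\sigma-T_0)(1-VS_0),$$
and Proposition 9 gives $\|S_\sigma-S_0\|\le C\varepsilon(\sigma)$.

The operator $S_0$ is compact. By self-adjoint perturbation theory, each fixed $\lambda_k(\sigma)$ is a discrete eigenvalue for small $\sigma$, and $\lambda_k(\sigma)=\lambda_k+O(\varepsilon(\sigma))$. The spectral projection of each cluster of eigenvalues converges at the same rate.

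Since $\lambda_1$ is simple, so is $\lambda_1(\sigma)$. Its eigenfunction can be taken nonnegative because $E_\sigma(|u|)\le E_\sigma(u)$. This proves the upper bounds in (a).

**The expansion.** Take orthonormal eigenfunctions $u_{i,\sigma}$ for $\lambda_i(\sigma)$, $k\le i<k+r$. Along a subsequence of any sequence $\sigma\to0$, they converge in $L^2$ to an orthonormal basis $(u_i)$ of $\ker(H_0-\lambda)$.

Let $\psi$ lie in this kernel. From $\psi=T_0(a+\lambda)\psi$ and $u_{i,\sigma}=T_\sigma(a+\lambda_i(\sigma))u_{i,\sigma}$ we get
$$\frac{\lambda-\lambda_i(\sigma)}\sigma\langle\psi,u_{i,\sigma}\rangle=\Big\langle(a+\lambda)\psi,\ \frac{T_\sigma-T_0}\sigma(a+\lambda_i(\sigma))u_{i,\sigma}\Big\rangle .$$
When $M_3<\infty$, the operators $(T_\sigma-T_0)/\sigma$ are uniformly bounded. So the right side tends to $\mathcal B(\psi,u_i)$ by Proposition 9.

Taking $\psi=u_i$ shows that $(\lambda-\lambda_i(\sigma))/\sigma$ has a limit $\beta_i$. Then $\mathcal B(\psi,u_i)=\beta_i\langle\psi,u_i\rangle$ for every $\psi$ in the kernel. Thus the $\beta_i$ are the eigenvalues of $\mathcal B$ in decreasing order, whichever subsequence was chosen. This proves (b).

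**The lower bound.** We first show that $p=\partial_n\varphi_1>0$ a.e. For $N=1$ this follows from uniqueness for ordinary differential equations.

For $N\ge2$, choose $\alpha>0$ with $\alpha^2>\|a+\lambda_1\|_\infty$. The function $\varphi_1(x)\cos\alpha y$ is a positive supersolution of $L_0-\partial_y^2$ in the Lipschitz domain $\Omega\times\{|y|<\pi/(2\alpha)\}$. By the maximum principle, it dominates a positive multiple of the Green function away from the pole. Dahlberg's theorem [D1] states that the Green function of a bounded Lipschitz domain has a strictly positive inner normal derivative a.e. It applies here after a linear change of variables. Hence $p>0$ a.e.

Next we claim that, for all unit vectors $e$ and all $s>0$,
$$\|D_{se}\partial_e\varphi_1\|^2\ge c\min(1,s).\tag{13}$$
By (4), the functions $e\mapsto s^{-1/2}\|D_{se}\partial_e\varphi_1\|$ are equicontinuous on the sphere. By (6), as $s\to0$ they converge, hence uniformly, to
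$$\Big(\int_{\partial\Omega}|e\cdot n|^3p^2\,dS\Big)^{1/2}.$$
This limit is continuous in $e$. It is positive, because the divergence theorem shows that $e\cdot n$ cannot vanish a.e. This proves (13) for $s\le s_1$, for some $s_1>0$.

For $s\ge s_1$, the left side of (13) is continuous in $(s,e)$. It is positive, since a nonzero compactly supported function is not periodic. It is independent of $s$ once $s>\operatorname{diam}\Omega$. So (13) follows by compactness.

Finally, use $\varphi_1$ as a trial function for $H_\sigma$. By (9) and (13),
$$\lambda_1-\lambda_1(\sigma)\ge\mathcal D_\sigma(\varphi_1)\ge c\,\varepsilon(\sigma).\qquad∎$$

## 6. Proof of Theorem 2

For $\sigma\ge0$, let $\Lambda_\nu(\sigma)$ be the bottom of the spectrum of $L_\sigma-a+\nu1_{\Omega^c}$ on $L^2(\mathbb R^N)$. Then $\Lambda_\nu(0)\uparrow\lambda_*\le\lambda_1$.

By (1),
$$(1+\sigma^{-2}m(\sigma\xi))^{-1}\to(1+q(\xi))^{-1}\quad\text{uniformly on }\mathbb R^N.$$
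So $L_\sigma\to L_0$ in the norm resolvent sense, and this persists when a fixed bounded potential is added. Hence $\lambda_1(\sigma)\ge\Lambda_\nu(\sigma)\to\Lambda_\nu(0)$ for each $\nu$. It follows that $\liminf_{\sigma\to0}\lambda_1(\sigma)\ge\lambda_*$.

Conversely, fix $\sigma,\delta>0$, and write $u_1=1_\Omega u$ and $u_2=u-u_1$. Since $L_\sigma$ is bounded and nonnegative, the penalized quadratic form is at least
$$(\lambda_1(\sigma)-\delta)\|u_1\|^2+(\nu-\|L_\sigma\|^2/\delta)\|u_2\|^2 .$$
For large $\nu$ this gives $\lambda_1(\sigma)-\delta\le\Lambda_\nu(\sigma)\le\Lambda_\nu(0)\le\lambda_*$. Thus $\lambda_1(\sigma)\le\lambda_*$, which proves the limit.

Now let $\Omega$ be bounded. Normalized near-minimizers for $\Lambda_\nu(0)$ are bounded in $H^1(\mathbb R^N)$ and tend to $0$ in $L^2(\Omega^c)$. By Rellich's theorem a subsequence converges in $L^2(\mathbb R^N)$. The limit is normalized, vanishes a.e. outside $\Omega$, and has energy at most $\lambda_*$ by lower semicontinuity. Every such function has energy at least $\lambda_*$ by definition. ∎

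## 7. Proof of Theorem 3

### The symmetric case

The operator $\mathcal K$ is bounded on $L^2(\Omega)$, and it maps bounded functions to bounded continuous functions on $\overline\Omega$. Testing with nonnegative bumps supported where $a$ is close to its supremum gives $\lambda_v\le-\sup a$ and $\lambda_p''\le-\sup a$.

For $\lambda<-\sup a$, put $b=-a-\lambda$ and $P=b^{-1}\mathcal K$. The operator $P$ preserves positivity and is self-adjoint on $L^2_b:=L^2(\Omega,b\,dx)$. If $\delta:=\lambda_v-\lambda>0$, then $b\ge\delta$ and $|\langle\mathcal Ku,u\rangle|\le\int(b-\delta)u^2$. Therefore
$$\|P\|_{L^2_b\to L^2_b}\le\vartheta<1\qquad\text{when }\lambda<\lambda_v.\tag{14}$$
Since $\lambda_p'\le\lambda_p''$ by definition, the following four inequalities suffice.

**(i) $\lambda_p\le\lambda_v$.** Suppose that $\varphi>0$ and $(\mathcal K+a+\lambda)\varphi\le0$. Integrate the inequality
$$2u(x)u(y)\le u(x)^2\frac{\varphi(y)}{\varphi(x)}+u(y)^2\frac{\varphi(x)}{\varphi(y)}$$
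against $K$. This gives $\langle(\mathcal K+a+\lambda)u,u\rangle\le0$, so $\lambda\le\lambda_v$.

**(ii) $\lambda_v\le\lambda_p$.** Let $\lambda<\lambda_v$. Split $F=F_1+F_2$ with $F_1\in L^2$ and $\|F_2\|_1\le\delta/2$. Then
$$\|Pu\|_\infty\le\tfrac12\|u\|_\infty+C\|u\|.$$
For $g=e^{-|x|^2}$, (14) gives $\|P^{i+1}g\|_\infty\le\frac12\|P^ig\|_\infty+C\vartheta^i$. So $\varphi=\sum_{i\ge0}P^ig$ converges uniformly. It is positive and continuous on $\overline\Omega$, and $P\varphi=\varphi-g\le\varphi$. Hence $\lambda\le\lambda_p$.

**(iii) $\lambda_v\le\lambda_p'$.** We use the commutator argument familiar from the $L^p$-independence of spectra (compare [Ba, Sj]). Let $\lambda<\lambda_v$, and let $\psi\ge0$ be bounded with $\psi\le P\psi$. We must show that $\psi=0$.

Put $\zeta_c(x)=\chi(|x-c|/R)$ and $[\psi]=\sup_{c\in\mathbb R^N}\|\zeta_c\psi\|_{L^2_b}<\infty$. Pointwise,
$$\zeta_c\psi\le P(\zeta_c\psi)+\delta^{-1}\int F(z)\,|\zeta_c-\zeta_c(\cdot-z)|\,\psi(\cdot-z)\,dz .$$
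The difference of cutoffs is at most $\min(1,|z|/R)$. Its support is covered by a number of balls of radius $R$ that depends only on $N$. By (14) and Minkowski's inequality,
$$[\psi]\le\Big(\vartheta+C\int F(z)\min(1,|z|/R)\,dz\Big)[\psi],$$
with $C$ independent of $R$. For large $R$ the factor is less than $1$, so $\psi=0$.

**(iv) $\lambda_p''\le\lambda_v$.** If $\lambda_v=-\sup a$, there is nothing to prove. Otherwise let $\lambda_v<\lambda<-\sup a$. Choose $u\in C_c(\Omega)$ with $\|u\|_{L^2_b}=1$ and $\beta:=\langle\mathcal Ku,u\rangle>1$. Choose $\zeta\in C_c(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\operatorname{supp}u$.

The positive operator $S=\zeta P\zeta$ is compact on $C(\operatorname{supp}\zeta)$, by the Arzelà–Ascoli theorem. It is self-adjoint on $L^2_b$, so Jensen's inequality gives $\langle S^{2i}u,u\rangle_{L^2_b}\ge\beta^{2i}$. Its spectral radius $r$ on $C(\operatorname{supp}\zeta)$ is therefore at least $\beta$.

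The Krein–Rutman theorem gives a nonzero $\psi\ge0$ with $S\psi=r\psi$. Then $\psi=r^{-1}\zeta P(\zeta\psi)$ lies in $C_c(\Omega)$, and $P\psi\ge S\psi\ge\psi$. Hence $\lambda_p''\le\lambda$. This proves (a).

### The counterexample

Let $j$ be a compactly supported Lipschitz probability density on $\mathbb R$, with $j(0)>0$ and positive mean. Put $\phi(s)=\int j(z)e^{-sz}dz$. Choose $\alpha>0$ so small that $\phi'<0$ on $[0,2\alpha]$, and choose $0<\delta<\phi(\alpha)-\phi(2\alpha)$. On $\Omega=(0,\infty)$, let $a=0$ and
$$K(x,y)=j(x-y)+\delta\big(e^{-\alpha y}-|x-1|\big)_+ .$$
This kernel has the regularity and the bounds stated in (b). Moreover,
$$\int_0^\infty e^{-2\alpha x}K(x,y)\,dx\le(\phi(2\alpha)+\delta)e^{-2\alpha y}.$$
Integrating the inequality for a bounded subsolution against $e^{-2\alpha x}$ gives
$$\lambda_p'\ge-\phi(2\alpha)-\delta>-\phi(\alpha).$$

Now suppose that $\varphi>0$ and $\mathcal K\varphi\le-\lambda\varphi$. Evaluating at $x=1$ shows that $\lambda<0$ and that $v=e^{-\alpha x}\varphi$ is integrable. The probability density $\tilde j(z)=j(z)e^{-\alpha z}/\phi(\alpha)$ has positive mean, and
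$$\phi(\alpha)\int_0^\infty\tilde j(x-y)v(y)\,dy\le-\lambda v(x)\qquad(x>0).$$
Let $(Z_l)$ be the random walk with step density $\tilde j$, started at $0$. Iterating $i$ times and integrating gives
$$\phi(\alpha)^i\int_0^\infty v(y)\,\mathbb P\big(y+Z_l>0\text{ for all }l\big)\,dy\le(-\lambda)^i\int_0^\infty v .$$
By the strong law of large numbers, $\inf_lZ_l>-\infty$ almost surely. So the integral on the left is positive. Letting $i\to\infty$ gives $-\lambda\ge\phi(\alpha)$. Thus $\lambda_p\le-\phi(\alpha)<\lambda_p'$. ∎

## References

[Al] G. Allaire, Homogenization and two-scale convergence, *SIAM J. Math. Anal.* 23 (1992).

[Ba] B. Barnes, The spectrum of integral operators on Lebesgue spaces, *J. Operator Theory* 18 (1987).

[BCV] H. Berestycki, J. Coville, H.-H. Vo, On the definition and the properties of the principal eigenvalue of some nonlocal operators, *J. Funct. Anal.* 271 (2016). Statements and numbering refer to arXiv:1512.06529.

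[D1] B. Dahlberg, Estimates of harmonic measure, *Arch. Rational Mech. Anal.* 65 (1977).

[D2] B. Dahlberg, Weighted norm inequalities for the Lusin area integral and the nontangential maximal functions for functions harmonic in a Lipschitz domain, *Studia Math.* 67 (1980).

[Fe] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[Fo] G. F. Foghem Gounoue, $L^2$-theory for nonlocal operators on domains, arXiv:2408.05389.

[GM] E. Gobet, S. Menozzi, Stopped diffusion processes: boundary corrections and overshoot, *Stochastic Process. Appl.* 120 (2010).

[HST] Z. Han, J. Scott, X. Tian, On optimal convergence rates for parametrized variational problems with applications to nonlocal models, arXiv:2611.09011.

[JK1] D. Jerison, C. Kenig, The Neumann problem on Lipschitz domains, *Bull. Amer. Math. Soc.* 4 (1981).

[JK2] D. Jerison, C. Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, *J. Funct. Anal.* 130 (1995).

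[KLS] C. Kenig, F. Lin, Z. Shen, Convergence rates in $L^2$ for elliptic homogenization problems, *Arch. Ration. Mech. Anal.* 203 (2012).

[PSSZ] A. Piatnitski, V. Sloushch, T. Suslina, E. Zhizhina, On operator estimates in homogenization of non-local operators of convolution type, arXiv:2204.13771.

[RR] V. Rybalko, A. Rybalko, Short scale asymptotics in nonlocal spectral problems, arXiv:2610.13513.

[Si] D. Siegmund, Corrected diffusion approximations in certain random walk problems, *Adv. Appl. Probab.* 11 (1979).

[Sj] J. Sjöstrand, Wiener type algebras of pseudodifferential operators, *Séminaire Équations aux Dérivées Partielles*, École Polytechnique, 1994–95.

[SX] W. Shen, X. Xie, Approximations of random dispersal operators/equations by nonlocal dispersal operators/equations, *J. Differential Equations* 259 (2015).

[TZ] H. Tong, T. Zhou, Generalized principal eigenvalues for nonlocal operators with drift, arXiv:2611.06316.

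[Ve] G. Verchota, Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains, *J. Funct. Anal.* 59 (1984).

[Vo] H.-H. Vo, Principal eigenvalues of nonlocal operators with advection: sharp scaling limits and spectral phase transitions, arXiv:2609.02416.

[W1] H. Widom, On the eigenvalues of certain Hermitian operators, *Trans. Amer. Math. Soc.* 88 (1958).

[W2] H. Widom, Extreme eigenvalues of translation kernels, *Trans. Amer. Math. Soc.* 100 (1961).

[W3] H. Widom, Extreme eigenvalues of $N$-dimensional convolution operators, *Trans. Amer. Math. Soc.* 106 (1963).
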